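\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\mzn}{\Mbar_{0,n}}
\newcommand{\mzno}{\Mbar_{0,n+1}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
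\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Permutation bases for the cohomology of $\mzn$]{Permutation bases for the integral and modular cohomology of $\mzn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cohomology of the moduli space $\mzn$ of stable rational curves, $n\ge5$, as a lattice over the symmetric group $S_n$. With coefficients in a field, or in any local ring, we prove that there is a permutation basis in every degree if and only if $2$ is invertible or $n$ is prime to $6$. With integer coefficients there is always a degree without a permutation basis. In contrast, for each fixed $k$, the lattice $H^{2k}(\mzn,\Z)$ has a permutation basis for almost all odd $n$ with $3\nmid\gcd(n,k)$. The proofs start from a closed formula which shortens the character formula of Choi, Kiem and Lee and holds for lattices.
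\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space $\mzn$ of stable rational curves with $n$ marked points is a smooth projective variety of dimension $n-3$, on which $S_n$ acts by relabelling the points. By Keel \cite{Kee}, its integral cohomology is torsion free, lies in even degrees, and equals the Chow ring. Choi, Kiem and Lee \cite{CKL} found a closed formula for the character of
\[A^k(\mzn)=H^{2k}(\mzn,\Z)\]
and deduced that $H^{2k}(\mzn,\Q)$ is a permutation module when $k\le3$ or $k\ge n-6$. A lattice is not determined by its character, so the following questions arise.

\begin{question}\label{q}
\begin{enumerate}
\item Is there a closed formula for $A^k(\mzn)$ which holds for lattices?
\item For which $n$ and which coefficient rings $R$ is $H^{2k}(\mzn,R)$ a permutation module for every $k$?
\end{enumerate}
\end{question}
\noindent Here a \emph{permutation module} is a module with an $R$-basis that is stable under the group.

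In this paper we answer (2) for all fields, for all local rings and for $\Z$, by way of a formula as in (1). Let $n\ge5$. The main results are as follows.
\begin{itemize}
\item (Theorem \ref{thm:formula}) In the Grothendieck group of lattices under direct sum, $A^k(\mzn)$ is the difference of two explicit permutation lattices. This holds over $\Z$ for odd $n$ and over $\Z[\frac12]$ for even $n$.
\item (Theorem \ref{thm:local}) Let $R$ be a local ring. Then $H^{2k}(\mzn,R)$ is a permutation module for every $k$ if and only if $2\in R^\times$ or $\gcd(n,6)=1$.
\item (Theorem \ref{thm:never}) There is always a $k$ for which $H^{2k}(\mzn,\Z)$ is not a permutation module.
\item (Theorem \ref{thm:integral}) $H^{2k}(\mzn,\Z)$ is a permutation module if $n$ is odd, $3\nmid\gcd(n,k)$, and the digit sum of $n$ in every prime base is at least $4k+4$. For fixed $k$, the last condition excludes only $O(N/\log N)$ integers $n\le N$.
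\end{itemize}
Over local rings we also decide most individual degrees. Suppose $2\notin R^\times$ and $0<k<n-3$. Then $H^{2k}(\mzn,R)$ is never a permutation module for even $n$. For odd $n$ it is one if $3\nmid\gcd(n,k)$, and it is not one if $3\mid n$ and $k\in\{3,n-6\}$. We do not decide the other degrees divisible by $3$ when $n$ is an odd multiple of $3$. Nor do we list all pairs $(n,k)$ for which a permutation basis exists over $\Z$.

Throughout, varieties are complex, coefficient rings are commutative, and Chow groups have integer coefficients.

\subsection{Permutation bases for the cohomology of $\mzn$}
For $R=\Q$, Question \ref{q} (2) was raised by Ramadas and Silversmith \cite[Question 1]{RS}, and the survey \cite{CK} records the expectation that there is no condition on $n$. The closest earlier results are these.
\begin{enumerate}
\item Rational permutation bases were found for $k=1$ by Farkas--Gibney \cite{FG} and Ramadas \cite{Ram}, and for $k=2$ in \cite{RS}. The case $k=3$, and the sum of two consecutive degrees, are treated in \cite[Corollary 6.2 and Theorem 7.1]{CKL}.
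\item By Castravet and Tevelev \cite{CT}, the ungraded rational cohomology is a permutation module.
\item Yuzvinsky's integral basis \cite{Yuz,FY} is stable under $S_{n-1}$.
\item Hassett, Tschinkel and Zhang \cite{HTZ} studied the lattice $A^1(\mzn)$. For even $n\ge6$ they used the Losev--Manin space to find a Klein four group with nonzero first cohomology on it. For odd $n$ they proved stable linearizability of the action by means of a multisection of odd degree. They also split $A^1$ into a permutation lattice and a sublattice of index two in $\Z^n$. We use all three ideas.
\end{enumerate}
The rational statement is the case $R=\Q$ of Theorem \ref{thm:local}. Our main concern is what characters do not detect, namely the prime $2$ and the passage from local rings to $\Z$.

\subsection{Strategy of the proofs}
As in \cite{CKL}, we compare $\mzn$ with its universal curve $\mzno$, whose cohomology has a basis of weighted forests. Let $E$ be the generating series of all forests, and let $\Theta$ be that of the trees whose root has weight congruent modulo $2$ to its number of children. Our formula says that the series of $A^*(\mzn)$ is
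\begin{equation}\label{eq:intro}E-\Theta E.\end{equation}

We cancel the negative part of \eqref{eq:intro} by grafting trees, following the idea of \cite[\S7]{CKL}. The tree to be grafted is the largest one of \emph{odd multiplicity}. Two families of terms resist. One occurs only if $3$ divides both $n$ and $k$, and the other only if $n$ is even. Both cancel once $2$ is inverted. Conversely, in characteristic two, we rule out a permutation basis in each of the cases $2\mid n$ and $3\mid n$.

Over $\Z$ we use a second decomposition, into the Chow groups of GIT quotients of products of lines. For each prime $p\ge5$ dividing $n$, it produces a determinant in $\F_p^\times$ which equals $2$, but which would be $\pm1$ if a permutation basis existed. When $n$ has large digit sums, Young modules supply enough local automorphisms to glue the local bases.

\subsection{Layout of the paper}
In \S\ref{sec:prelim}, we fix notation for lattices and forests. In \S\ref{sec:lattice}, we prove \eqref{eq:intro} and the second decomposition. In \S\ref{sec:positive}, we carry out the cancellation. In \S\ref{sec:two}, we treat characteristic two, and in \S\ref{sec:Z}, integer coefficients.

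\section{Preliminaries on lattices and forests}\label{sec:prelim}

In this section, we set up the ring in which the computations take place.

\subsection{Permutation modules}
Let $\Lambda$ be $\Z$ or $\Z[\frac12]$, and let $K_n(\Lambda)$ be the Grothendieck group of $\Lambda S_n$-lattices with respect to direct sums. Induction from $S_a\times S_b$ to $S_{a+b}$ makes $\prod_{n\ge0}K_n(\Lambda)[t]$ a commutative ring. A subscript $n$ denotes the component in $K_n(\Lambda)[t]$. An element is \emph{effective} if all its coefficients are classes of permutation lattices. We use three standard facts; see \cite{CR}.

\begin{enumerate}
\item[(P1)] Two lattices with the same class in $K_n(\Lambda)$ become isomorphic over every local $\Lambda$-algebra $R$. Indeed, $R$ is a $\Z_{(p)}$-algebra for a prime $p\notin\Lambda^\times$. The Krull--Schmidt theorem gives an isomorphism over $\Z_p$, which can be approximated modulo $p$ by one over $\Z_{(p)}$.
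\item[(P2)] For a $2$-group in characteristic two, transitive permutation modules are indecomposable. Hence direct summands of permutation modules are permutation modules.
\item[(P3)] (Conlon \cite{Con}, \cite[\S81]{CR}) Let $\Bbbk$ be a field of characteristic two. If $\Omega,\Omega'$ are finite $S_n$-sets with $\Bbbk\Omega\cong\Bbbk\Omega'$, then $|\Omega^H|=|\Omega'^H|$ for every subgroup $H$ which has a normal $2$-subgroup with cyclic quotient.
\end{enumerate}

\subsection{Weighted forests}

\begin{definition}
A \emph{forest} is a finite multiset of trees, written additively. A \emph{tree} is either the leaf $\bullet$ or a pair $(w,G)$, where $G$ is a forest and $1\le w\le|G|-2$. Here $|G|$ is the number of trees in $G$, counted with multiplicity. The tree $(w,G)$ is \emph{even} if $w\equiv|G|\pmod2$ and \emph{odd} otherwise. The leaf is neither even nor odd.
\end{definition}

We picture $(w,G)$ as a vertex of weight $w$, the \emph{root}, whose \emph{children} are the trees in $G$. Leaves do not count as vertices. Write $\ell(F)$ for the number of leaves of a forest $F$ and $\wt F$ for the sum of the weights of its vertices. Two leaves are \emph{siblings} if they have the same parent or are both isolated. A forest of weight $k$ has at most $k$ vertices, and so at most $k+1$ classes of siblings.

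If $\ell(F)=n$, the labellings of the leaves of $F$ by $[n]=\{1,\dots,n\}$, up to isomorphism, form a transitive $S_n$-set. Let $[F]$ be $t^{\wt F}$ times the class of its permutation lattice. Then
\begin{equation}\label{eq:class}
[(w,G)]=t^w[G],\qquad [F+F']=[F][F']\ \text{ if $F,F'$ have no tree in common.}
\end{equation}
Put
\[E=\sum_F[F],\qquad \Theta=\sum_{T\text{ even}}[T],\qquad x=[\bullet],\]
where the first sum includes the empty forest.

\begin{proposition}[{\cite{Yuz,FY}; see also \cite[Proposition 5.12]{CKL}}]\label{prop:kap}
For $n\ge2$, the group $A^k(\mzno)$ has a $\Z$-basis indexed $S_n$-equivariantly by the labelled forests with $n$ leaves and weight $k$.
\end{proposition}

To pass from a weighted rooted tree of \cite{CKL} to a forest, delete the root if its weight is zero.

For an even tree $T=(w,G)$, let
\[T^-=G\ \text{ if }w=1,\qquad T^-=(w-1,G)\ \text{ if }w\ge2.\]
Then $[T]=t[T^-]$. The forests $T^-$ are exactly the odd trees and the forests $F$ with $|F|\ge3$ odd, each occurring once. Therefore
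\begin{equation}\label{eq:odd}
t\sum_{|F|\text{ odd}}[F]=tx+(1+t)\Theta.
\end{equation}

\subsection{Splittings of a forest}
For a nonempty forest $\Gamma$, let $V_\Gamma$ be the lattice whose basis consists of the pairs formed by a labelling of $\Gamma$ and a set $J$ of its trees. It has two involutions commuting with the symmetric group: $\sigma$ replaces $J$ by its complement, and $\epsilon$ multiplies by $(-1)^{|J|}$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item The $(-1)$-eigenlattices of $\sigma$ and $\epsilon$ are isomorphic over $\Z[\frac12]$. If $\ell(\Gamma)$ is odd, they are isomorphic over $\Z$.
\item If $\Gamma=2\Delta$, then over $\Z[\frac12]$
\begin{equation}\label{eq:hadamard}
\sum_{|B|\text{ even}}[B][B']=\Sym^2[\Delta]+\sum_{|B|\text{ odd},\ B\ne B'}[B][B'].
\end{equation}
Both sums run over unordered splittings $\Gamma=B+B'$, and $\Sym^2[\Delta]$ is the effective class of unordered pairs of labelled copies of $\Delta$.
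\end{enumerate}
\end{lemma}

\begin{proof}
The part of $V_\Gamma$ belonging to one labelling is a tensor product of copies of $\Z^2$, one for each tree. On each factor, $\sigma$ and $\epsilon$ act by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
Applying $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ to every factor conjugates them equivariantly over $\Z[\frac12]$. This proves the first claim in (1).

If $\ell(\Gamma)$ is odd, some tree $P$ has odd multiplicity $r$. Complementing $J$ only among the copies of $P$ is an equivariant involution of the basis. The elements with $|J|$ odd form a stable set of representatives for its orbits. So do the elements where $J$ has fewer than $r/2$ copies of $P$. These two sets are therefore isomorphic, and they index permutation bases of the two eigenlattices.

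For (2), compare the $(+1)$-eigenlattices. That of $\epsilon$ gives the sum of $[B][B']$ over ordered splittings with $|B|$ even. That of $\sigma$ gives $\Sym^2[\Delta]$ plus the sum over all unordered splittings with $B\ne B'$. Now cancel the common terms.
\end{proof}

When $\Delta$ consists of leaves, \eqref{eq:hadamard} is the character identity used in \cite[\S7.4]{CKL}.

\section{The lattices $A^k(\mzn)$}\label{sec:lattice}

In this section, we give two descriptions of $A^k(\mzn)$. We take $\Lambda=\Z$ if $n$ is odd and $\Lambda=\Z[\frac12]$ if $n$ is even, and we write
\[P_n=\sum_k[A^k(\mzn)\otimes\Lambda]\,t^k\in K_n(\Lambda)[t].\]

\subsection{The universal curve}
Consider ordered pairs of labelled forests, each with at least two leaves, whose sets of labels partition $[n]$. Exchanging the two forests is an involution of the lattice on these pairs. Let $W_n$ be the class of its $(-1)$-eigenlattice, graded by weight. The following lifts \cite[Theorem 4.8]{CKL} from characters to lattices.

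\begin{proposition}\label{prop:curve}
For $n\ge3$, we have $E_n=(1+t)P_n+tW_n$ in $K_n(\Lambda)[t]$.
\end{proposition}

\begin{proof}
Let $\pi:\mzno\to\mzn$ forget the extra marking $0$. For a boundary divisor $D_I=D_{I^c}$ of $\mzn$, let $j_I:A^{k-1}(D_I)\to A^k(\mzno)$ be pullback to $D_{I\cup\{0\}}$ followed by pushforward. By \cite{Kee}, the map
\[(\alpha,\beta,(\gamma_I))\longmapsto\pi^*\alpha+h\,\pi^*\beta+\sum_Ij_I\gamma_I\]
is an isomorphism from $A^k(\mzn)\oplus A^{k-1}(\mzn)\oplus\bigoplus_IA^{k-1}(D_I)$ onto $A^k(\mzno)$. Here $h$ is a divisor class of degree one on the fibers, and one $I$ is taken from each pair $\{I,I^c\}$.

We have $\pi_*\pi^*=0$, $\pi_*j_I=0$ and $\pi_*(h\,\pi^*\beta)=\beta$. Also $j_I+j_{I^c}$ takes values in $\operatorname{im}\pi^*$. Hence there is an equivariant isomorphism
\[\ker\pi_*/\operatorname{im}\pi^*\cong\Big(\bigoplus_{2\le|I|\le n-2}A^{k-1}(D_I)\Big)\Big/\sim,\]
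where $\sim$ identifies the summands for $I$ and $I^c$ with a sign. Since $D_I\cong\Mbar_{0,|I|+1}\times\Mbar_{0,|I^c|+1}$, Proposition \ref{prop:kap} shows that the graded class of this lattice is $tW_n$.

It remains to split the filtration $\operatorname{im}\pi^*\subset\ker\pi_*\subset A^k(\mzno)$. Let $\omega$ be the relative canonical class and $s$ the sum of the $n$ sections. Put $\xi=s+\frac{n-1}2\omega$ for odd $n$ and $\xi=-\frac12\omega$ for even $n$. Then $\xi$ is invariant and $\pi_*\xi=1$. So $\gamma\mapsto\pi_*(\xi\gamma)$ is an equivariant retraction of $\pi^*$, and $\beta\mapsto\xi\,\pi^*\beta$ is an equivariant section of $\pi_*$.
\end{proof}

\subsection{A closed formula}

\begin{theorem}\label{thm:formula}
For $n\ge3$, we have in $K_n(\Lambda)[t]$
\begin{equation}\label{eq:formula}
P_n=(E-\Theta E)_n=\sum_{\ell(F)=n}[F]-\sum_{\substack{T\text{ even}\\ \ell(F)+\ell(T)=n}}[F][T].
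\end{equation}
\end{theorem}

\begin{proof}
Sum Lemma \ref{lem:split} (1) over all $\Gamma$ with $n$ leaves. On the side of $\sigma$, separate the splittings in which one part has no leaves or one leaf. This gives
\[W_n+E_n+xE_{n-1}=\Big(E\sum_{|F|\text{ odd}}[F]\Big)_n.\]
By \eqref{eq:odd}, $tW_n=(1+t)(\Theta E)_n-tE_n$. Substitute this into Proposition \ref{prop:curve} and divide by $1+t$.
\end{proof}

\begin{remark}
Choi, Kiem and Lee proposed to approach the rational problem by showing that $A^k-A^{k-2}$ is a permutation representation \cite[Question 6.5]{CKL}. This is false, even below the middle degree. By Proposition \ref{prop:kap}, the trace of a $21$-cycle on $A^k(\Mbar_{0,22})$ counts the labelled forests of weight $k$ that it fixes. In weight $3$ there are two, of shapes $(3,21\bullet)$ and $3(1,7\bullet)$. In weight $5$ there is one, of shape $(5,21\bullet)$. So the trace on $A^5-A^3$ is $-1$.
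\end{remark}

\subsection{Balanced forests}
This subsection is needed only in \S\ref{sec:Z}. Let $n\ge5$ be odd. A forest with $n$ leaves is \emph{balanced} if each of its trees has fewer than $n/2$ leaves. For a labelled balanced forest $F$, let
\[N_F=(\PP^1)^{|F|}/\!/\PGL_2\]
be the GIT quotient in which the factor indexed by a tree $T$ has weight $\ell(T)$. It is smooth, because $n$ is odd. The next statement comes from the blowup sequence of Kiem and Moon \cite{KM}, which Bergstr\"om and Minabe \cite{BM} used to compute characters.

\begin{proposition}\label{prop:balanced}
There is an isomorphism of $\Z S_n$-lattices
\[A^k(\mzn)\cong\bigoplus_FA^{k-\wt F}(N_F),\]
where $F$ runs over the labelled balanced forests with $n$ leaves.
\end{proposition}

\begin{proof}
Let $1\le j\le\frac{n-1}2$. For a partition $\rho$ of $[n]$ into parts of size at most $j$, let $M^j_\rho$ be the Hassett space with one marking of weight $|I|/j$ for each part $I$.

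Suppose all parts have size less than $j$. The reduction map $M_\rho^{j-1}\to M^j_\rho$ is the blowup along the transversal union of the loci where $a\ge3$ parts of total size $j$ collide. Such a locus has codimension $a-1$. Several of them meet exactly when the groups of parts are disjoint. The intersection is then $M^j_{\rho'}$, where $\rho'$ is obtained by merging each group. See \cite[\S4]{Has} or \cite[Proposition 5.2]{CKL}.

By the blowup formula \cite[Lemma 5.1]{CKL}, $A^*(M^{j-1}_\rho)$ is a direct sum of copies of the groups $A^*(M^j_{\rho'})$. There is one copy for each choice of disjoint groups and of a shift $1\le w\le a-2$ for each group of $a$ parts. The formula holds over $\Z$. Its maps are pullback, multiplication by powers of exceptional divisors, and pushforward, so it is equivariant.

Start with $j=1$ and the partition into points, where the space is $\mzn$. Record each merger as a vertex of weight $w$. At $j=\frac{n-1}2$ we obtain every labelled balanced forest $F$ once. All stable curves are then irreducible, and the corresponding Hassett space is $N_F$.
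\end{proof}

\begin{lemma}\label{lem:flip}
For every $F$ and $j$, there are permutation $\Stab(F)$-lattices $\Pi,\Pi'$ with $A^j(N_F)\oplus\Pi\cong\Pi'$. They can be chosen so that each basis vector has stabilizer $\Stab(F,J)$ for some set $J$ of trees of $F$.
\end{lemma}

\begin{proof}
Add one point of weight $s$, and call the quotient $N(s)$. For $n-2<s<n$ it is $\PP^{|F|-2}$. For $0<s<1$ it is a $\PP^1$-bundle over $N_F$, with a section $s_T$ for each tree. The class $\sum_T\ell(T)s_T+\frac{n-1}2\omega$ is invariant of fiber degree one, so in this range
\[A^j(N(s))\cong A^j(N_F)\oplus A^{j-1}(N_F).\]

The walls in between are the values $s=n-2\ell(J)$ with $J\ne\emptyset$. The quotients on the two sides of a wall have a common equivariant blowup \cite{Tha}, \cite[\S8]{Has}. Its centers are disjoint projective spaces indexed by the sets $J$ defining the wall, namely $\PP^{|J|-1}$ on one side and $\PP^{|F|-|J|-2}$ on the other. These blowups add only permutation lattices of the stated kind. The lemma follows by induction on $j$.
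\end{proof}

\section{Permutation bases over local rings}\label{sec:positive}

In this section, we cancel the negative terms in \eqref{eq:formula} and prove the following.

\begin{theorem}\label{thm:positive}
Let $n\ge3$.
\begin{enumerate}
\item Suppose $n$ is odd and $3\nmid\gcd(n,k)$. There is an explicit $S_n$-set $\Omega_{n,k}$ of labelled forests of weight $k$ such that $H^{2k}(\mzn,R)\cong R\Omega_{n,k}$ for every local ring $R$.
\item If $R$ is a local ring with $2\in R^\times$, then $H^{2k}(\mzn,R)$ is a permutation module for all $k$.
\end{enumerate}
\end{theorem}

\subsection{An order and an operation on trees}
Fix an enumeration of all trees. Order the pairs $(v,B)$, where $v\in\Z$ and $B$ is a forest, first by $\ell(B)$, then by $v$, and then lexicographically by the multiplicities in $B$. With $\bullet$ as the least element, this totally orders the trees. A tree is greater than its children, and an even tree $T$ is greater than all trees in $T^-$. The order is compatible with addition. Hence, if $v+v'=2w$ and $B+B'=2G$, then
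\begin{equation}\label{eq:convex}
(v,B)>(v',B')\ \Longrightarrow\ (v,B)>(w,G).
\end{equation}

\begin{definition}
The \emph{pivot} of a forest is its largest tree of odd multiplicity, if there is one. A \emph{seed} is a pair $(M,H)$ of an odd tree $M=(v,B)$ and a forest $H$ such that all trees of odd multiplicity in $H$ are smaller than $M$. Its \emph{class} is $[M][H]$, and its \emph{content} is the forest $B+H$.
\end{definition}

If $M$ occurs in $H$, its multiplicity is an even number $2i$. We can then form the new seed
\[\big((v,B+2iM),\ H-2iM\big).\]
Call this operation \emph{absorption}. By \eqref{eq:class} it preserves the class. It also preserves the root weight $v$, the content, and the parity of $|H|$. It is injective, since $M$ is the largest child of the new tree.

A seed is \emph{initial} if it is not the result of an absorption. This holds whenever the largest child of $M$ has odd multiplicity or is an even tree. A seed is \emph{terminal} if $M\notin H$.

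Repeated absorption turns any seed into a terminal seed $(M,H)$. We say that the original seed \emph{produces} the forest $M+H$. This forest has the same class as the seed, and its pivot is the odd tree $M$. In particular it determines the terminal seed. So two distinct seeds produce the same forest only if one is obtained from the other by absorptions.

\subsection{Assigning forests to the negative terms}
Consider the pairs $(F,T)$ in \eqref{eq:formula}, and write $T=(w,G)$. We divide them into seven families $\sP_0,\dots,\sP_4,\sQ,\sR$. For the first five, \eqref{eq:class} shows that the forest or seed assigned below has class $[F][T]$.

\smallskip
\emph{Case 1: $F$ has a pivot $P$, and $P\ge T$ or $P=T^-$.} These pairs form $\sP_1$. Let $r$ be the multiplicity of $P$. Since $\ell(P)\ge\ell(T)$, the tree $P$ is greater than all trees in $G$. Assign the seed
\[\big((w,G+rP),\ F-rP\big).\]

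\smallskip
\emph{Case 2: the pair is not in $\sP_1$, and $T\notin F$.} These pairs form $\sP_0$. Assign the forest $F+T$. Its pivot is the even tree $T$.

\smallskip
For each remaining pair, we can write
\[F=F_<+2jT+F_>,\qquad j\ge1,\]
where $F_<$ and $F_>$ consist of the trees smaller and greater than $T$. All multiplicities in $F_>$ are even.

\smallskip
\emph{Case 3: $|F|$ is even and at least $4$.} These pairs form $\sP_2$. Assign the seed
\[\big((1,F),\ T^-\big).\]

\smallskip
\emph{Case 4: $|F|$ is odd and $F+T^-$ has a pivot.} These pairs form $\sP_3$. Both $|T^-|$ and $|F_<|$ are odd, so at least two trees have odd multiplicity in $T^-+F_<$. Among them, take the smallest of which $T^-$ is not a multiple. Exchange its multiplicities in $T^-$ and $F_<$. This turns $(T^-,F_<)$ into a pair $(B,B')$ such that $B\neq0$, both $|B|$ and $|B'|$ are even, and $[B][B']=[T^-][F_<]$. Assign the seed
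\[\big((1,B+2jT),\ B'+F_>\big).\]

\smallskip
\emph{Case 5: $F=2T$, and $G$ contains a tree $P$ with $2\ell(P)\ge\ell(T)$.} These pairs form $\sP_4$. As $|G|\ge3$, all trees in $G-P$ have fewer leaves than $P$. Assign the seed
\[\big((w,G-P+2T),\ P\big).\]

\smallskip
\emph{Case 6: $F=2T$, and $G$ contains no such tree.} These pairs form $\sQ$. We assign one seed for every unordered splitting $2G=B+B'$ with $|B|$ even.

Name the parts so that $\ell(B)\ge\ell(B')$. Then $\ell(B)\ge\ell(T)$, and the hypothesis on $G$ forces $|B|\ge4$. Put $v=\min(2w,|B|-2)$ and $v'=2w-v$. These numbers are even, and since $w\le|G|-2$,
\[2\le v\le|B|-2,\qquad 0\le v'\le\max(0,|B'|-2).\]
If $(v,B)<(v',B')$, then $\ell(B)=\ell(B')$ and $v'\ge v$. In that event we exchange the two, which preserves the displayed inequalities. Thus $(v,B)\ge(v',B')$. Assign the seed
\[\big((v,B+T),\ H\big),\qquad H=\begin{cases}(v',B')&\text{if }v'>0,\\ B'&\text{if }v'=0.\end{cases}\]
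Its class is $t^{2w}[T][B][B']$. Since $[F]=t^{2w}\Sym^2[G]$, identity \eqref{eq:hadamard} shows that the sum of these classes minus $[F][T]$ is effective over $\Z[\frac12]$.

\smallskip
\emph{Case 7: $F+T^-$ has no pivot.} These pairs form $\sR$. Here $w=1$, since otherwise $T^-$ would be the pivot of $F$. We treat together all pairs $(F_i,(1,G_i))\in\sR$ with the same forest $\Gamma=F_i+G_i$.

Let $T$ be the largest of the trees $(1,G_i)$, and write
\[\Gamma=\Gamma_0+\Gamma_>,\qquad\Gamma_0=\Gamma_<+2jT,\]
where $\Gamma_<$ and $\Gamma_>$ consist of the trees smaller and greater than $T$. All multiplicities are even, and $|\Gamma_<|\ge4$. For each unordered splitting $\Gamma_0=B+B'$ with $|B|$ even, name the parts so that $|B|\ge4$ and $T\in B$. This is possible except for the splitting $\Gamma_<+2T$ when $j=1$, where we take $B=\Gamma_<$. Assign the seed
\[\big((1,B),\ B'+\Gamma_>\big).\]
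It is a seed because every tree of odd multiplicity in $B'$ also occurs in $B$. Its class is $t[\Gamma_>][B][B']$.

The given pairs have classes $t[\Gamma_>][G_i][\Gamma_0-G_i]$. As $T\notin G_i$, the splittings $\{G_i,\Gamma_0-G_i\}$ are distinct and have unequal parts, and $|G_i|$ is odd. By \eqref{eq:hadamard}, the sum of the classes of the seeds minus the sum of the classes of the pairs is effective over $\Z[\frac12]$.

\subsection{Proof of Theorem \ref{thm:positive}}

\begin{lemma}\label{lem:distinct}
The forests assigned to $\sP_0$ and the forests produced by all the seeds above are pairwise distinct.
\end{lemma}

\begin{proof}
The forests from $\sP_0$ are the only ones with even pivot, and each determines its pair. It remains to show that no assigned seed equals another one or is obtained from another one by absorptions.

(1) The seeds from $\sR$ are the only ones which have root weight $1$ and whose content has no pivot. Indeed, the content has a pivot for $\sP_1,\dots,\sP_4$, and the root weight is even for $\sQ$. The content of a seed from $\sR$ is $\Gamma$. For a fixed $\Gamma$, the seeds with $T\in B$ are distinct and initial. The exceptional seed cannot be obtained from them, as it does not have $T$ as a child.

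(2) The seeds $(M,H)$ from $\sP_1,\sP_3,\sP_4,\sQ$ are initial, so among these we need only show distinctness. The largest child of $M$ is $P$ for $\sP_1$ and $T$ for the other three families. Within each family, the seed therefore determines the pair, and in $\sQ$ also the splitting. (In $\sP_3$, use that the content is $F+T^-$.)

The largest child has odd multiplicity for $\sP_1$ and $\sQ$, and even multiplicity for $\sP_3$ and $\sP_4$. The number $|H|$ is even for $\sP_3$ and odd for $\sP_4$. Suppose a seed $((v,B+T),H)$ from $\sQ$ also came from $\sP_1$. Then $T\notin H$, and either $T\ge(v,B)$ or $T=(v,B)^-$. The second option is impossible, as $T$ is even. By \eqref{eq:convex}, the first forces $(v,B)=(v',B')=T$. Then $H=T$, a contradiction.

(3) The seeds $((1,F),T^-)$ from $\sP_2$ are distinct and terminal. Suppose one of them equals, or is obtained from, a seed $(M,H)$ in (2). Absorption adds as children only odd trees, with even multiplicity. So $T$ is a child of $M$, and it is greater than every child of odd multiplicity. This excludes $\sP_1$ and $\sQ$. The number $|H|$ is odd, which excludes $\sP_3$. A seed $(M,P)$ from $\sP_4$ is terminal, so we would have $P=T^-$ and $\ell(T)=\ell(P)$. But no child of $M$ has $\ell(P)$ leaves.
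\end{proof}

By Lemma \ref{lem:distinct}, the right side of \eqref{eq:formula} is effective over $\Z[\frac12]$. Together with (P1), this proves (2).

A pair in $\sR$ has $n=\ell(\Gamma)$ even. A pair of weight $k$ in $\sP_4$ or $\sQ$ has $n=3\ell(T)$ and $k=3\wt T$. Under the hypothesis of (1), only $\sP_0,\dots,\sP_3$ occur in weight $k$. Let $\Omega_{n,k}$ consist of the labellings of those forests with $n$ leaves and weight $k$ that are not used by these four families. Then $A^k(\mzn)$ and $\Z\Omega_{n,k}$ have the same class in $K_n(\Z)$, and (1) follows from (P1).\qed

\section{Obstructions in characteristic two}\label{sec:two}

In this section, we show that neither $2$ nor $3$ can be dropped from the hypothesis of Theorem \ref{thm:positive} (1). Let $\Bbbk$ be a field of characteristic two.

\subsection{Even $n$}
As in \cite{HTZ}, we restrict to a Klein four group acting on a Losev--Manin space.

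\begin{proposition}\label{prop:even}
If $n$ is even and $0<k<n-3$, then $H^{2k}(\mzn,\Bbbk)$ is not a direct summand of a permutation module.
\end{proposition}

\begin{proof}
Let $\tau=(56)(78)\cdots(n-1\ n)$, and let $H$ be the Klein four group generated by $(12)\tau$ and $(34)\tau$. Let $Z$ be the Losev--Manin threefold \cite{LM} with light points $1,2,3,4$ and heavy points $5,6$. There is an $H$-equivariant map $f:\mzn\to\Mbar_{0,6}\to Z$.

For $i\ge7$, let $s_i$ be the pullback of the boundary divisor $D_{\{i,i'\}}\subset\Mbar_{0,[6]\cup\{i\}}$, where $i'\in\{5,6\}$ has the parity of $i$. A general fiber of $f$ maps birationally onto $(\PP^1)^{n-6}$, and $s_i$ restricts to the point class of one factor. Hence $f_*(s_7\cdots s_n)=1$. For $0\le2j\le n-6$, the classes $\alpha=s_7\cdots s_{2j+6}$ and $\beta=s_{2j+7}\cdots s_n$ are $H$-invariant. The maps $y\mapsto\alpha f^*y$ and $z\mapsto f_*(\beta z)$ make $A^i(Z)$ a direct summand of $A^{i+2j}(\mzn)$.

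So $A^k(\mzn)$ has $A^1(Z)$ or its dual $A^2(Z)$ as an $H$-summand. By (P2), it suffices to show that $V=A^1(Z)\otimes\Bbbk$ is not a permutation module.

The variety $Z$ is toric. The space $V$ has dimension $11$ and is spanned by the divisors $Z_S$ for $\emptyset\ne S\subsetneq[4]$. For $i\ne j$, the sum of the $Z_S$ with $|S\cap\{i,j\}|=1$ vanishes in $V$. The generators of $H$ act by $S\mapsto(12)S^c$ and $S\mapsto(34)S^c$. There are four orbits: the free orbits $O_1,O_2,O_3$ of $\{1\},\{3\},\{1,3\}$, and the orbit $\{\{1,2\},\{3,4\}\}$. The relations for $\{i,j\}=\{1,2\}$ and $\{3,4\}$ say that the sums over $O_1,O_2,O_3$ are equal in $V$.

Thus $V$ is generated by four elements, and $\sum_{h\in H}h$ has rank at most one on $V$. A permutation basis would have at most four orbits, at most one of them free. It would have at most $4+2+2+2<11$ elements, a contradiction.
\end{proof}

\subsection{Odd multiples of three}

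\begin{proposition}\label{prop:three}
If $n=3m$ with $m\ge3$ odd, then $H^6(\mzn,\Bbbk)$ is not a permutation module. By duality, neither is $H^{2n-12}(\mzn,\Bbbk)$.
\end{proposition}

\begin{proof}
Suppose $H^6(\mzn,\Bbbk)\cong\Bbbk\Omega$. A labelled pair $(F,T)$ is the same as a labelled forest with one of its even trees marked. So Theorem \ref{thm:formula}, (P1) and (P3) give
\begin{equation}\label{eq:marks}
|\Omega^H|=\sum_F\big(1-e_H(F)\big)
\end{equation}
for every $H$ as in (P3). Here $F$ runs over the $H$-fixed labelled forests of weight $3$, and $e_H(F)$ is the number of $H$-stable even trees of $F$. These forests have at most three vertices. We draw four consequences.

(a) \emph{An $n$-cycle fixes exactly one point of $\Omega$.} It fixes two labelled forests, of shapes $(3,n\bullet)$ and $3(1,m\bullet)$. They contribute $0$ and $1$ to \eqref{eq:marks}.

(b) \emph{An element of cycle type $(n-2,2)$ fixes no point of $\Omega$.} In a fixed forest, every vertex has a leaf of the long cycle below it. As $n-2$ is prime to $6$, every vertex is fixed. The possible shapes are
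\[(3,n\bullet),\qquad(3,(n-2)\bullet)+2\bullet,\qquad\big(1,(2,(n-2)\bullet)+2\bullet\big).\]
Each has exactly one even tree and contributes $0$.

(c) \emph{Let $h$ have cycle type $(2m,m)$, and let $i$ lie in its long cycle. Every point of $\Omega$ fixed by $h$ is fixed by the transposition $\tau=(i\ h^mi)$.} The group $\langle h,\tau\rangle$ is as in (P3), and we show that \eqref{eq:marks} has the same value for it as for $\langle h\rangle$. Let $F$ be fixed by $h$. If $i$ and $h^mi$ are siblings, then $F$ contributes equally to both sums. Otherwise $\tau$ does not fix $F$. The orbit of the parent of $i$ then has length at most $3$, dividing $2m$ but not $m$, so it has length $2$. Hence $F$ has shape $3T$ or $(1,2T+m\bullet)$, with $T=(1,m\bullet)$. In both cases $e_{\langle h\rangle}(F)=1$, so $F$ contributes to neither sum.

(d) \emph{Every point of $\Omega$ fixed by a $4$-cycle $(a\,b\,c\,d)$ is fixed by $(a\,c)$.} A symmetry of a forest which moves a vertex moves at least six leaves. So $a,b,c,d$ are siblings in every forest fixed by the $4$-cycle. Hence \eqref{eq:marks} has the same value for the cyclic group and for the dihedral group of order $8$ containing it.

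Identify $[n]$ with $\Z/n$. Let $K$ be the stabilizer of the unique point of $\Omega$ fixed by the translations. By uniqueness, $K$ also contains $i\mapsto-i$.

By \eqref{eq:marks} for cyclic groups, $\Q\Omega\cong H^6(\mzn,\Q)$ embeds in the permutation module on labelled forests of weight $3$. Let $U\subset[n]$ have five elements. In each such forest two elements of $U$ are siblings, so the sign character of $S_U$ does not occur in $\Q\Omega$. Therefore $K\cap S_U$ contains an odd permutation. Its nontrivial cycles have type $(2)$, $(3,2)$ or $(4)$. Using (d) in the last case, we find a transposition in $K\cap S_U$.

Declare $i\sim j$ if $i=j$ or $(i\,j)\in K$. This equivalence relation is invariant under translation, and we have just shown that it has at most four classes. Since $n$ is odd, it has one class or three. One class means $K=S_n$, contrary to (b). Three classes mean $K=S_m\wr S_3$. This group contains an element $h$ of type $(2m,m)$ which exchanges two classes. As $m$ is odd, $i\not\sim h^mi$ for $i$ in the long cycle, contrary to (c).
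\end{proof}

\begin{theorem}\label{thm:local}
Let $n\ge5$ and let $R$ be a local ring, for instance a field. Then $H^{2k}(\mzn,R)$ is a permutation module of $S_n$ for every $k$ if and only if $2\in R^\times$ or $\gcd(n,6)=1$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:positive}. For necessity, pass to the residue field and apply Propositions \ref{prop:even} and \ref{prop:three}.
\end{proof}

\section{Permutation bases over the integers}\label{sec:Z}

In this section, we study when the local bases of Theorem \ref{thm:positive} (1) can be replaced by a basis over $\Z$.

\subsection{A determinant obstruction}
The following argument is in the spirit of Swan's construction of locally free modules that are not free \cite{Swa}.

Let $n$ be odd, and let $p\ge5$ be a prime dividing $n$. Write $n=p+2r$ and $[n]=U_0\sqcup U_1\sqcup U_2$, with $|U_0|=p$ and $|U_1|=|U_2|=r$. Put $\Sigma=S_{U_1}\times S_{U_2}$, and let $c$ be a $p$-cycle on $U_0$. For an $S_n$-lattice $L$, let $L^{\mathrm{sgn}}$ be the sublattice on which $\Sigma$ acts by the sign character. Define the additive functor
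\[\cT(L)=\widehat H^0(\langle c\rangle,L^{\mathrm{sgn}})=(L^{\mathrm{sgn}})^c/(1+c+\dots+c^{p-1})L^{\mathrm{sgn}}.\]

Let $L=\Z\Omega$. Call a $\Sigma$-orbit in $\Omega$ \emph{admissible} if its stabilizers in $\Sigma$ contain only even permutations. The alternating sums over the admissible orbits form a basis of $L^{\mathrm{sgn}}$, which $S_{U_0}$ permutes up to sign. As $p$ is odd, we may choose the signs so that $c$ permutes the basis. The $c$-stable admissible orbits then give an $\F_p$-basis of $\cT(L)$, well defined up to signs.

\begin{lemma}\label{lem:det}
Let $\alpha:\Z\Omega\to\Z\Omega'$ be an isomorphism of $S_n$-lattices. In these bases, $\det\cT(\alpha)=\pm1$.
\end{lemma}

\begin{proof}
Let $M=(\Z\Omega)^{\mathrm{sgn}}$, and regard the restriction of $\alpha$ to $M$ as a matrix. Then $\beta=\alpha^t\alpha$ is a positive definite automorphism of $M$ commuting with $S_{U_0}$. The matrix of $\cT(\alpha)$ is the reduction modulo $p$ of the submatrix on the $c$-fixed basis vectors. So $\beta$ has determinant $(\det\cT(\alpha))^2$ on $\cT(\Z\Omega)$, and we must show that this is $1$.

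Let $\zeta=e^{2\pi i/p}$, and let $M_\zeta\subset M\otimes\Z[\zeta]$ be the $\zeta$-eigenlattice of $c$. The determinants of $\beta$ on $M^c$ and on $M_\zeta$ are positive units of $\Z$ and $\Z[\zeta]$. The second is Galois invariant, because $c$ is conjugate in $S_{U_0}$ to all its nontrivial powers. Hence both are $1$.

The lattice $M_\zeta$ has one basis vector $\sum_i\zeta^{-i}c^ie$ for each free orbit of basis vectors $e$. Modulo $1-\zeta$, this vector becomes the orbit sum. We obtain a $\beta$-equivariant exact sequence
\[0\to M_\zeta/(1-\zeta)M_\zeta\to M^c/pM^c\to\cT(\Z\Omega)\to0,\]
and the lemma follows.
\end{proof}

Define trees $C_1=\bullet$ and $C_{a+2}=(1,C_a+2\bullet)$ for odd $a$. The forest $F_0=pC_{n/p}$ is balanced and has weight $r$.

\begin{lemma}\label{lem:support}
Let $F$ be a labelled balanced forest and $J$ a set of its trees. Then $\cT(\Z[S_n/\Stab(F,J)])$ is zero unless $F$ has shape $F_0$ and $J$ is empty or everything. In that case it is one dimensional.
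\end{lemma}

\begin{proof}
Suppose the $\Sigma$-orbit of $(F,J)$ is admissible and $c$-stable. Then no transposition in $\Sigma$ fixes $(F,J)$. So a vertex has at most two leaves outside $U_0$ among its children. Likewise, at most four isolated leaves lie outside $U_0$, two in $J$ and two in its complement. Every tree other than $\bullet$ has a vertex whose children are at least three leaves, so every such tree meets $U_0$.

Some element of $c\Sigma$ fixes $(F,J)$, and it permutes transitively the trees meeting $U_0$. There are $1$ or $p$ such trees, and they contain all but at most four leaves. If there were only one, it would have at least five leaves, and $F$ would not be balanced. So there are $p$ of them, all of the same shape $T$. As $p\mid n$, no leaves are left over. Thus $F=pT$, and $J$ is empty or everything.

Each copy of $T$ has exactly one leaf in $U_0$. If $T\ne\bullet$, it therefore has exactly one vertex whose children are all leaves, and that vertex has three children. Every other vertex has one child which is not a leaf, and hence exactly two which are. This forces $T=C_{n/p}$. Finally, each vertex has one child in $U_1$ and one in $U_2$. The labellings of this kind form a single free $\Sigma$-orbit, which is $c$-stable.
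\end{proof}

\begin{theorem}\label{thm:never}
If $n$ is odd and $p\ge5$ is a prime dividing $n$, then $H^{n-p+2}(\mzn,\Z)$ is not a permutation module. Consequently, $H^{2k}(\mzn,\Z)$ is a permutation module for every $k$ if and only if $n\le4$.
\end{theorem}

\begin{proof}
Let $L=A^{r+1}(\mzn)$, and let $\Ind$ denote induction from $\Stab(F_0)$ to $S_n$. By Proposition \ref{prop:balanced},
\[L\cong\Ind D\oplus L',\qquad D=A^1(N_{F_0}),\]
where $L'$ comes from the other shapes. By Lemmas \ref{lem:flip} and \ref{lem:support}, there are permutation lattices $\Pi,\Pi'$ with $L'\oplus\Pi\cong\Pi'$ and $\cT(\Pi)=\cT(\Pi')=0$.

The variety $N_{F_0}$ is the symmetric quotient of $(\PP^1)^p$. The group $\PGL_2$ acts freely on the stable locus, whose complement has codimension at least two. So $D$ is the group of $\PGL_2$-linearized line bundles on $(\PP^1)^p$, that is,
\[D=\{v\in\Z^p\mid v_1+\dots+v_p\text{ is even}\}.\]
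It is isomorphic to the kernel of the map
\[\Z^p\oplus\Z\to\Z,\qquad(v,u)\mapsto v_1+\dots+v_p+2u,\]
which is split by the invariant vector $\big((1,\dots,1),\frac{1-p}2\big)$. This gives an equivariant isomorphism $\Z^p\oplus\Z\to D\oplus\Z$ whose component $\Z\to\Z$ is multiplication by $2$. Inducing it and adding $\Pi'\cong L'\oplus\Pi$, we obtain an isomorphism
\[\alpha:\Pi'\oplus\Ind\Z^p\oplus\Ind\Z\longrightarrow L\oplus\Pi\oplus\Ind\Z.\]

By Lemma \ref{lem:support}, $\cT(\Ind\Z^p)=0$ and $\cT(\Ind\Z)=\F_p$. Comparing dimensions gives $\cT(L)=0$, so $\cT(\alpha)$ is multiplication by $2$ on $\F_p$. If $L$ were a permutation lattice, Lemma \ref{lem:det} would give $2\equiv\pm1\pmod p$, which is false.

For the last assertion, let $n\ge5$. Either $\gcd(n,6)>1$ and Theorem \ref{thm:local} applies with $R=\F_2$, or the first assertion applies. For $n\le4$, the action on cohomology is trivial.
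\end{proof}

\subsection{Integral bases in a fixed degree}
Let $s_p(n)$ be the sum of the digits of $n$ in base $p$. It is the least number of powers of $p$ with sum $n$.

\begin{theorem}\label{thm:integral}
Let $k\ge1$. Suppose that $n$ is odd, $3\nmid\gcd(n,k)$, and $s_p(n)\ge4k+4$ for every prime $p$. Then $H^{2k}(\mzn,\Z)\cong\Z\Omega_{n,k}$.
\end{theorem}

Write $M^\mu=\Z[S_n/S_\mu]$ for a composition $\mu$ of $n$, and $\chi^\lambda$ for the irreducible character of a partition $\lambda$. For $\lambda$ with at most $k+1$ parts, let $L(\lambda)$ be the simple $\GL_{k+1}(\overline{\F}_p)$-module of highest weight $\lambda$. We need two known results.

\begin{enumerate}
\item[(Y1)] The Young module $Y^\lambda$ is a $\Z_pS_n$-lattice whose character is $\chi^\lambda$ plus characters of partitions strictly dominating $\lambda$. If $\mu$ has $k+1$ entries, the multiplicity of $Y^\lambda$ as a summand of $M^\mu\otimes\Z_p$ is the dimension of the $\mu$-weight space of $L(\lambda)$. See \cite{Kly} and \cite[Chapter 4]{Mar}.
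\item[(Y2)] Write $\lambda=\sum_ip^i\lambda(i)$ with $p$-restricted partitions $\lambda(i)$. By Steinberg's tensor product theorem, the weights of $L(\lambda)$ are the sums $\sum_ip^i\mu(i)$, where $\mu(i)$ is a weight of $L(\lambda(i))$. By the theorem of Suprunenko and Premet \cite{Pre}, $L(\lambda(i))$ has the same set of weights as the irreducible module of that highest weight in characteristic zero.
\end{enumerate}

Call $\mu\in\Z^{k+1}$ \emph{good} if its entries are at least $3$, have sum $n$, and are not all equal.

\begin{lemma}\label{lem:good}
Under the hypotheses of Theorem \ref{thm:integral}, the following hold.
\begin{enumerate}
\item If $\mu$ is good, then $M^\mu$ is a direct summand of $A^k(\mzn)$.
\item Let $\lambda$ be a partition of $n$ with at most $k+1$ parts, not of the form $(a^{k+1})$. Then $L(\lambda)$ has a good weight, for every $p$.
\end{enumerate}
\end{lemma}

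\begin{proof}
(1) We may assume $\mu_0\ge\dots\ge\mu_k$. Choose $h$ such that $\sum_{i<h}\mu_i$ and $\sum_{i>h}\mu_i$ are less than $n/2$. Form a forest $F$ from $\mu_h$ isolated leaves and two chains of vertices of weight one, omitting an empty chain. From the root down, the vertices of the first chain carry $\mu_{h-1},\dots,\mu_0$ leaves, and those of the second carry $\mu_{h+1},\dots,\mu_k$. The chains are not isomorphic, since $\mu_0\ne\mu_k$. So $F$ is balanced of weight $k$, with stabilizer $S_\mu$. Its contribution to Proposition \ref{prop:balanced} is $M^\mu$.

(2) We have $\sum_i|\lambda(i)|\ge s_p(n)\ge4(k+1)$. Deal the boxes of $\lambda(0),\lambda(1),\dots$ in succession, cyclically, into $k+1$ piles. Let $\mu(i)$ count the boxes of $\lambda(i)$ in each pile. Its entries differ by at most one, so it is a weight of $L(\lambda(i))$ by (Y2). Every entry of $\sum_i\mu(i)$ is at least $4$. Hence $\mu=\sum_ip^i\mu(i)$ is good unless its entries are all equal.

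In that case, choose $i$ such that the $k+1$ entries of $\lambda(i)$ are not all equal. Then $L(\lambda(i))$ has more than one weight, so by (Y2) it has a weight that differs from $\mu(i)$ by a root. Replacing $\mu(i)$ by this weight makes $\mu$ good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $L=A^k(\mzn)$ and $\Omega=\Omega_{n,k}$. By Theorem \ref{thm:positive}, $L\otimes\Z_p\cong\Z_p\Omega$ for all $p$. We show that there is only one such lattice, by the usual method for genera \cite{Jac}.

Let $\mathcal S$ be the set of $\lambda$ for which $\chi^\lambda$ occurs in $\Q\Omega$, and let $m_\lambda$ be the multiplicity. The automorphism group of $\Q\Omega$ is $\mathbf G=\prod_{\lambda\in\mathcal S}\GL_{m_\lambda}$. Put $\mathbf U_p=\Aut_{S_n}(\Z_p\Omega)$. We claim that
\begin{equation}\label{eq:det}
\det:\mathbf U_p\longrightarrow\prod_{\lambda\in\mathcal S}\Z_p^\times
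\end{equation}
is surjective. It suffices to find, for each $\lambda\in\mathcal S$, a summand of $\Z_p\Omega$ whose character is $\chi^\lambda$ plus characters of strictly dominating partitions. Indeed, multiplying such summands by units gives a triangular system of determinants.

The stabilizer of each point of $\Omega$ contains a Young subgroup $S_\mu$ with at most $k+1$ parts, given by the classes of siblings. So every $\lambda\in\mathcal S$ has at most $k+1$ parts. If $\lambda=(a^{k+1})$, take an orbit of $\Omega$ in which $\chi^\lambda$ occurs. Then $\lambda$ dominates the corresponding $\mu$, which forces $\mu=\lambda$. So this orbit spans a summand as required. For all other $\lambda$, the module $Y^\lambda$ is a summand by Lemma \ref{lem:good} and (Y1). This proves the claim.

Now identify $L\otimes\Q$ with $\Q\Omega$. There is a finite adelic point $g=(g_p)$ of $\mathbf G$ with $L\otimes\Z_p=g_p\Z_p\Omega$ for all $p$. The ring $\Z$ has class number one and \eqref{eq:det} is surjective. So after multiplying $g$ on the left by an element of $\mathbf G(\Q)$ and on the right by an element of $\prod_p\mathbf U_p$, we may assume that all its determinants are $1$. Strong approximation for $\mathrm{SL}_m$ then gives $g\in\mathbf G(\Q)\prod_p\mathbf U_p$. Hence $L\cong\Z\Omega$.
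\end{proof}

\begin{corollary}
Fix $k\ge1$. Among the odd $n\le N$ with $3\nmid\gcd(n,k)$, the lattice $H^{2k}(\mzn,\Z)$ is a permutation module with $O(N/\log N)$ exceptions. The set of all $n$ for which it is a permutation module has density $\frac12$ if $3\nmid k$, and density $\frac13$ if $k=3$.
\end{corollary}

\begin{proof}
Put $C=4k+4$. For a prime $p\le N$, at most $(2+\log_pN)^C$ integers $n\le N$ satisfy $s_p(n)<C$. The primes $p\le\sqrt N$ thus account for $O(\sqrt N\log^CN)$ exceptions, and the primes $\sqrt N<p\le N$ for $O(N/\log N)$. Larger primes exclude only $n<C$. The statements on density follow from this and Propositions \ref{prop:even} and \ref{prop:three}.
\end{proof}

\end{document}
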